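\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\var}{var}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\def\eps{\varepsilon}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{disc}{Discussion}
\newtheorem{obs}{Observation}

\begin{document}

\title{\textbf{Ergodicity breaking for any even number $N\ge4$ of mean-field coupled doubling maps}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $N$ globally coupled doubling maps in the expanding regime $\eps<\frac12$. Ergodicity is conjectured to fail near $\eps=\frac12$ for every $N\ge3$, but proofs have been limited to $N\le6$. We show that it fails for every even $N\ge6$ as soon as $1-2\eps\le c(\log N)^{-4}$. The inversion symmetry is broken, and there are at least $(1-o(1))\log_2N$ ergodic components, even if the sites are regarded as indistinguishable. We also prove the conjecture for $N=5$. For $N=3$ we find twelve ergodic components, which disproves the conjecture of S\'elley and B\'alint that there are exactly six. Odd $N\ge7$ remains open.
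\end{abstract}

\section{Introduction}

A system of interacting chaotic maps may have several statistical limit behaviours even though it expands in every direction. This loss of ergodicity is a deterministic, finite dimensional counterpart of a phase transition. A basic test case is the model of Koiller and Young \cite{KY}: $N$ doubling maps with a diffusive mean field coupling of strength $\eps$. It is expanding for $\eps<\frac12$. For small $\eps$, perturbative arguments give a unique absolutely continuous invariant measure (acim), see \cite{KK,F20}.

Fernandez \cite{F14} discovered that uniqueness fails within the expanding regime when $N=3$, while it persists when $N=2$. S\'elley and B\'alint \cite[Theorem 3]{SB} proved that three sites have at least six ergodic acims for $\frac{4-\sqrt{10}}2\le\eps<\frac12$. They conjectured that six is the exact number (Conjecture 2), and that larger systems also have several ergodic acims on an interval $\eps_1(N)\le\eps<\frac12$ (Conjecture 3).

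S\'elley \cite{S} settled the case $N=4$, where a symmetric invariant set coexists with asymmetric ones. Fernandez \cite{F20} gave computer-assisted proofs for $N\le6$ at particular rational values of $\eps$, together with numerical evidence for up to about two hundred sites. Fernandez and S\'elley \cite{FS} systematized the construction of invariant polytopes in low dimension. Fernandez and Vernier \cite{FV} obtained symmetry breaking in every dimension, but for specially designed maps of the simplex instead of the coupled maps. For the continuum of sites we refer to \cite{BKST} and the survey \cite{Ta}. To our knowledge, loss of ergodicity in the coupled system has not been proved for any $N\ge7$.

This paper is concerned with two questions:
\begin{itemize}
\item Is there a mechanism of ergodicity breaking that works for arbitrarily many sites?
\item How many ergodic components can coexist?
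\end{itemize}
For even $N$ our answer is that the sites \emph{crystallize}. They stay close to a rotating lattice of $N$ equally spaced points, and the number of \emph{defects} of this crystal is conserved. We use Lyapunov functions in place of invariant polytopes, and we never need to know which itineraries actually occur.

Section \ref{s2} contains the setting and the results. Even $N$ is treated in section \ref{s3}, and three and five sites in section \ref{s4}. Section \ref{s5} discusses what remains open.

\section{Setting and statement of results}\label{s2}

Let $\T=\mathbb R/\Z$, and let $g$ be the $1$-periodic function with $g(u)=u$ for $|u|<\frac12$ and $g(\frac12)=0$. The dynamics $F=F_{\eps,N}:\T^N\to\T^N$ is
\[
F(x)_i=2x_i+\frac{2\eps}N\sum_{j=1}^Ng(x_j-x_i)\mod 1 .
\]
It commutes with the permutations of the sites and with the inversion $x\mapsto-x$. We write
\[
\delta=1-2\eps .
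\]
The map is piecewise affine, and its linear part is symmetric with eigenvalues $2$ and $1+\delta$.

For $N=2n$ and $K\in\Z_N=\Z/N\Z$, let $\Omega_K$ be the closed set of configurations of the form
\begin{equation}\label{rep}
x_i=\frac{\theta+m_i+y_i}N,\qquad \theta\in\mathbb R,\quad m_i\in\Z_N,\quad \sum_iy_i=0,
\end{equation}
with $\sum_im_i=n-K$ in $\Z_N$ and $\max|y_i|\le\frac15$. Each $\Omega_K$ is permutation invariant, and $-\Omega_K=\Omega_{-K}$.

These sets are \emph{pairwise disjoint}. Indeed, if $x$ has two such representations, the numbers $y_i-\tilde y_i$ are congruent modulo $1$, lie in $[-\frac25,\frac25]$ and have sum zero, so they vanish. Then $m_i-\tilde m_i$ does not depend on $i$, and $\sum m_i=\sum\tilde m_i$ in $\Z_N$.

\begin{theo}\label{t1}
There is an absolute constant $c>0$ with the following property. Let $N\ge6$ be even, let $0<1-2\eps\le c(\log N)^{-4}$, and put
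\[
K_N=\max\Big\{1,\ \Big\lfloor\tfrac12\log_2N-10\log_2\log_2N\Big\rfloor\Big\}.
\]
Then for every integer $K$ with $|K|\le K_N$, the map $F_{\eps,N}$ has an ergodic acim supported in $\Omega_K$.
\end{theo}

\begin{disc}
There are thus at least three ergodic components for every even $N\ge6$, and at least $(1-o(1))\log_2N$ as $N\to\infty$. In the component with $K=0$ the sites are almost evenly spaced. For $K>0$, the configuration is obtained from an almost evenly spaced one by moving $K$ sites back by one spacing; for $K<0$ they are moved forward. These defects travel around the circle, but their number does not change. No relabeling of the sites maps one of these components to another. In particular, for $K\neq0$ the inversion symmetry is broken already at the level of the distribution $\frac1N\sum\delta_{x_i}$.
\end{disc}

\begin{theo}\label{t2}
\begin{enumerate}[(A)]
\item If $0.495\le\eps<\frac12$, then $F_{\eps,5}$ has at least ten ergodic acims.
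\item For all $\eps<\frac12$ sufficiently close to $\frac12$, the map $F_{\eps,3}$ has an ergodic acim whose twelve images under the permutations and the inversion are distinct.
\end{enumerate}
\end{theo}

Together with \cite{S}, Theorem \ref{t1} and part (A) prove Conjecture 3 of \cite{SB} for all even $N\ge4$ and for $N=5$. Part (B) disproves the second assertion of their Conjecture 2.

We use one result from the literature, due to Tsujii \cite{Ts} (see also \cite{Th}): \emph{an expanding piecewise affine map with finitely many polyhedral pieces has finitely many ergodic acims, and their basins cover Lebesgue almost all of the phase space.} The basin of $\mu$ is the set of $x$ for which $\frac1T\sum_{t<T}\delta_{F^tx}\to\mu$ weakly.

\begin{obs}\label{o1}
Let $\eps<\frac12$. Call $x$ \emph{typical} if it lies in the basin of an ergodic acim and no two sites are ever equal or antipodal along its orbit. Since $F$ is nonsingular, almost every point is typical. If the orbit of a typical point stays in a closed set, the corresponding acim is supported in that set. All orbits below are assumed to be typical.
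\end{obs}

\section{An even number of sites}\label{s3}

Throughout this section $N=2n\ge6$. By the inversion symmetry we may assume $K\ge0$.

\subsection{The dynamics near a crystal}

In \eqref{rep} we call $m_i$ the \emph{node} of site $i$, and we write $y_i=\delta w_i/2$. We say that $m$ has $K$ \emph{defects} if there is $b\in\{0,1\}^{\Z_N}$ with $\sum b_s=K$ such that each node $s$ carries exactly
\[
\nu_s=1-b_s+b_{s+1}
\]
sites. Equivalently, there is a bijection $i\mapsto s_i\in\Z_N$ with $m_i=s_i-b_{s_i}$. In particular $\sum m_i=n-K$ in $\Z_N$. We call $s_i$ the \emph{slot} of $i$. If two sites share the node $s$, the one with smaller $w$ gets slot $s$ and the other gets slot $s+1$.

Join $i$ and $j$ by an edge, written $i\sim j$, if $m_j=m_i+n$. Every degree is at most $2$. Put
\[
e_i=b_{m_i+n}+b_{m_i+n+1},\qquad \sigma_i=e_i-\frac{2K}N,\qquad \ell_i=\#\{j\sim i:w_j<w_i\}.
\]

\begin{lem}\label{l1}
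Suppose that $m$ has $K$ defects and $\max|y_i|<\frac12$. Then $\sum\sigma_i=0$, and $F(x)$ has a representation \eqref{rep} with $K$ defects, given by
\begin{align}
m_i'&=2m_i+b_{m_i+n}+\ell_i\ \in\ 2m_i+\{0,1,2\},\label{m}\\
w_i'&=(1+\delta)w_i-\sum_{j\sim i}\sgn(w_i-w_j)-\sigma_i.\label{w}
\end{align}
\end{lem}

\begin{proof}
For $r\in\Z_N$ let $G(r)$ be its representative in $(-n,n)$, with $G(n)=0$. Since $|y_i-y_j|<1$,
\[
Ng(x_j-x_i)=G(m_j-m_i)+y_j-y_i+n\one_{i\sim j}\sgn(w_i-w_j).
\]
We have $\sum_r G(r)=0$ and $G(r-1)-G(r)=-1+n\one_{r\in\{n,n+1\}}$. Summation by parts gives $\sum_s\nu_sG(s-m_i)=ne_i-K$. Hence
\[
\sum_jg(x_j-x_i)=R_i-y_i,\qquad R_i=\frac12\Big(\sigma_i+\sum_{j\sim i}\sgn(w_i-w_j)\Big).
\]
By antisymmetry $\sum R_i=\sum\sigma_i=0$. The sum of the signs equals $2\ell_i-\nu_{m_i+n}$, so $R_i=b_{m_i+n}+\ell_i-\frac12-\frac KN$. Now
\[
NF(x)_i=2\theta+2m_i+R_i+(1+\delta)y_i-\delta R_i
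\]
gives \eqref{m} and \eqref{w}, with $\theta'=2\theta-\frac12-\frac KN$. Note that $b_{m_i+n}+\ell_i\le1+b_{m_i+n+1}\le2$.

It remains to count the defects. Call the set of sites on the nodes $r$ and $r+n$ the $r$th \emph{group}, and let $\beta_r=b_r+b_{r+n}$. This group has $2-\beta_r+\beta_{r+1}$ members. The slots belonging to node $r$ start at $r+b_r$, so for $i$ in the $r$th group
\begin{equation}\label{slot}
s_i':=m_i'+b_{s_i}=2r+\beta_r+\#\{j\text{ in the $r$th group}:w_j<w_i\}.
\end{equation}
Thus the group fills the interval $[2r+\beta_r,\,2r+2+\beta_{r+1})$. These intervals tile $\Z_N$, so $i\mapsto s_i'$ is a bijection, and we may take $b'_{s_i'}=b_{s_i}$.
\end{proof}

The new slots are given by \eqref{slot}, up to exchanging two sites that share a node. For $K=0$ this is a perfect shuffle followed by comparisons, as in the sorting networks of Stone \cite{St}.

In \eqref{w}, every edge pulls its two endpoints together, while the expansion and the sources $\sigma_i$ may drive them apart. We have to show that the edges win. For a set $U$ of sites, let $\cut_t(U)$ be the number of edges between $U$ and its complement at time $t$, and let $\sigma_t(U)=\sum_{i\in U}\sigma_i(t)$. The next two lemmas concern orbit segments along which Lemma \ref{l1} applies.

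Both use the following operator on functions on $\Z_N$:
\[
Pf(2s)=Pf(2s+1)=\tfrac12\big(f(s)+f(s+n)\big).
\]
It preserves sums and does not increase the $\ell^1$ norm. With $\var f=\sum_s|f(s+1)-f(s)|$, we have
\begin{equation}\label{var}
\var Pf\le\tfrac12\var f,\qquad \max f-\min f\le\tfrac12\var f.
\end{equation}

\subsection{At most one defect}

\begin{lem}\label{l2}
Let $K\in\{0,1\}$. There is $T=T(N)$ with the following property. If $U$ is a nonempty proper set of sites, and $w_i(t)<w_j(t)$ for all $i\in U$, $j\notin U$ and $0\le t\le T$, then
\[
\sum_{t<T}\big(\cut_t(U)-\sigma_t(U)\big)\ge1.
\]
\end{lem}

\begin{proof}
Let $K=1$; the case $K=0$ is treated at the end. Let $f$ be the indicator function of the slots occupied by $U$. We use primes for the next time step.

When discussing a single step, we rotate so that $b_0=1$, and we name four slots:
\[
A=-1,\quad B=0,\quad A^*=n-1,\quad B^*=n.
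\]
By \eqref{slot}, the groups, in cyclic order, move as follows:
\[
\{A,B,A^*\}\to\{-2,-1,0\},\qquad \{B^*\}\to\{1\},\qquad \{r,r+n\}\to\{2r,2r+1\}\quad(1\le r\le n-2).
\]
We call them the triple, the singleton and the pairs. The edges are the pairs, $AA^*$ and $BA^*$. Within each group, the members of $U$ receive the first slots. Furthermore,
\[
f(A)\ge f(B),\qquad B'\in\{-1,0\},\qquad \sigma(U)=f(A^*)+f(B^*)-2|U|/N.
\]
Let $J=\{-2,-1,0,1\}$. The new slots $A',B'$ are filled from the triple, so they belong to $J$. Since $n\ge3$, the new singleton $B'+n$ does not.

These rules define a finite directed graph on the states $(b,f)$. Any path decomposes into simple cycles and a remainder of bounded length. It is therefore enough to prove that $\langle\sigma\rangle<\langle\cut\rangle$, where $\langle\cdot\rangle$ denotes the average along any given cycle. Let $E$ be the indicator of the event $f(B)=0$, $f(B^*)=1$.

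\medskip
\emph{Step 1: $\langle E\rangle\le\langle\cut\rangle$.}
If $|U|=1$ and $E=1$, then at the next time the member of $U$ is not the singleton, so $\cut\ge1$. This proves the claim for $|U|=1$. Let $|U|\ge2$.

Call $s$ a \emph{descent} if $f(s)=1$ and $f(s+1)=0$, and let $D\ge1$ be the number of descents. Let $M\le\cut$ be the number of groups meeting both $U$ and its complement. Each of these produces one descent of $f'$.

Every other descent of $f'$ comes from two consecutive groups, the first contained in $U$ and the second disjoint from it. This requires two descents of $f$, unless one of the two groups is the singleton, in which case it requires one. Different descents of $f'$ use different descents of $f$, and the singleton is involved at most once. Hence $D'\le M+D-1$, except in the following two cases, where $D=1$ and $D'=M+1$:
\begin{enumerate}[(i)]
\item $U$ occupies an arc of slots which ends at $A^*$ and contains the triple;
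\item $U$ occupies an arc of slots which ends at $B^*$ and does not contain slot $1$.
\end{enumerate}
In case (ii) we have $f(A^*)=1$ and $f(A)=f(B)=0$, so $\cut\ge M+1$. In all cases, therefore,
\begin{equation}\label{desc}
\cut\ge D'-D+1-\one_{\text{(i)}}.
\end{equation}
Since $E=0$ in case (i), averaging proves the claim.

\medskip
\emph{Step 2: redistributing the sources.}
Along the cycle consider the recursion
\[
q'=P\tilde q-\tfrac2N,\qquad \tilde q=q+\one_{\{A^*,B^*\}},
\]
that is, $q'=Pq+\frac12\one_J-\frac2N$. By \eqref{var} it is a contraction on functions with sum zero. So it has a periodic solution, and this solution satisfies $\var q\le2$. Thus $q$ has oscillation at most $1$, and $Pq$ has oscillation at most $\frac12$. From the position of $A',B'$ and $B'+n$ relative to $J$, we get at all times
\begin{equation}\label{q}
0\le q(B)-q(B^*)\le1,\qquad -\tfrac12\le q(A)-q(A^*)\le1.
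\end{equation}

Let $\Phi=\sum_sq(s)f(s)$. Then $\sigma(U)=\Phi'-\Phi+X$, where
\begin{align*}
X&=\sum_s\tilde q(s)f(s)-\sum_sP\tilde q(s)f'(s)\\
&=\frac12\sum_{r=-1}^{n-2}\big(\tilde q(r)-\tilde q(r+n)\big)\big(f(r)-f(r+n)\big)
+\big(Pq(0)-Pq(-1)\big)\big(f(B)-f'(0)\big).
\end{align*}
We bound the terms using \eqref{q}.
\begin{itemize}
\item A term with $r\ge1$ is at most $\frac12$ if its pair is cut, and vanishes otherwise.
\item The term $r=0$ is at most $\frac12E$.
\item The term $r=-1$ is at most $\frac34$. It can be positive only if $f(A^*)=1$ and $f(A)=f(B)=0$.
\item The last term is at most $\frac12$. As $f'(0)=\min\{f(B),f(A^*)\}$, it vanishes unless $f(A^*)=0$ and $f(A)=f(B)=1$.
\end{itemize}
The last two situations exclude each other, and in each of them both edges of the triple are cut. Writing $\cut^*$ for the number of cut edges in the triple, we obtain
\begin{equation}\label{avg}
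\langle\sigma\rangle\le\tfrac12\langle\cut\rangle+\tfrac12\langle E\rangle-\tfrac18\langle\cut^*\rangle.
\end{equation}

\emph{Step 3: strictness.}
If $\langle\cut^*\rangle>0$, then \eqref{avg} and Step 1 finish the proof. Otherwise $f$ is constant on the triple at all times. The constant does not change in time, since $A'$ and $B'$ are filled from the triple.

If the constant is $0$, then $\langle\sigma\rangle=\langle E\rangle-2|U|/N<\langle\cut\rangle$.

If it is $1$, then $E=0$, and by \eqref{avg} we only need $\langle\cut\rangle>0$. Suppose that no edge is ever cut. By \eqref{desc}, case (i) holds at all times. As no pair is cut, $U$ then occupies every slot except $B^*$, at all times. This is impossible, because the site at $B^*$ is not the next singleton.

\medskip
Finally, if $K=0$, then $\sigma=0$ and all groups are pairs. The count of descents in Step 1 gives $\cut\ge D'-D+1$ without exception, so $\langle\cut\rangle\ge1$.
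\end{proof}

\subsection{Many defects}

Put $L=\log_2N$. If $L<144$, then $K_N=1$. For larger $L$ we need a quantitative estimate which holds for all sets $U$.

\begin{lem}\label{l3}
Let $L\ge144$ and $0\le K\le K_N$. There is an integer $T\in[L,2L]$ such that for every set $U$ of sites
\[
\sum_{t<T}\cut_t(U)-\Big|\sum_{t<T}\sigma_t(U)\Big|\ge\frac18\min\{|U|,N-|U|\}.
\]
\end{lem}

\begin{proof}
Let $\tau=\lfloor\log_2(N/(8L^3))\rfloor$ and $T=2\tau$. Our assumptions give
\[
\tau\ge L-3\log_2L-4,\qquad 2K\le L-15\log_2L-5,\qquad L+1\le T\le2L.
\]
The claim is unchanged if $U$ is replaced by its complement, so let $1\le u=|U|\le n$.

\medskip
\emph{Small sets: $u\le L^3$.}
Consider $\tau$ consecutive times. By \eqref{m}, the node $p$ of a site satisfies $p'\in2p+\{0,1,2\}$. By the proof of Lemma \ref{l1}, so does the node $p=s-1$ of a defect $b_s=1$. If two such sequences are at distance at least $n-1$ in $\Z_N$ at some time, then $r\ge1$ steps later their distance is at most $3\cdot2^r-2$. Note also that $3\cdot2^\tau L^3<n-1$.

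Now $e_i$ counts the defects whose node is $m_i+n-1$ or $m_i+n$. By the preceding remark, each defect is counted at most once during our $\tau$ times, so $\sum_te_i(t)\le K$. It follows that $|\sum_t\sigma_t(U)|\le Ku$. Moreover, the degree of $i$ is at least $1-e_i$, so its degrees add up to at least $\tau-K$.

Next we bound the number of edges inside $U$. At time $t$, partition $U$ into the connected components of the graph formed by the edges inside $U$ at the earlier ones of our $\tau$ times. Two sites in the same component have nodes at distance at most $3\cdot2^\tau u<n$. Hence each edge inside $U$ at time $t$ joins two different components. Charge it to its endpoint in the smaller one, breaking ties arbitrarily. The component of that endpoint at least doubles. So a site is charged at no more than $\log_2u$ times, and at most twice each time. There are thus at most $2u\log_2u$ edges inside $U$, and
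\[
\sum_t\cut_t(U)-\Big|\sum_t\sigma_t(U)\Big|\ge u(\tau-2K-4\log_2u)\ge u.
\]
Apply this to the two halves of $[0,T)$.

\medskip
\emph{Large sets: $u>L^3$.}
Let $f_t(s)$ be the number of sites of $U$ on node $s$. A group with $\beta_r=\beta_{r+1}=0$ is a pair sent to the nodes $2r,2r+1$. Its contribution to $f_{t+1}-Pf_t$ has $\ell^1$ norm $1$ if it is cut, and $0$ otherwise. There are at most $2K$ other groups, each with at most four members. Therefore $\|f_{t+1}-Pf_t\|_1\le\cut_t(U)+16K$, and
\[
\|f_T-P^Tf_0\|_1\le\sum_{t<T}\cut_t(U)+16KT.
\]
By \eqref{var}, $P^Tf_0\le u/N+2^{-T}u\le\frac34$. Since $f_T$ takes nonnegative integer values with sum $u$, the left hand side is at least $u/4$. Finally $|\sigma_t(U)|\le2K$, because $\sum e_i=2K$. The claim follows, as $18KT\le18L^2\le u/8$.
\end{proof}

\subsection{Proof of Theorem \ref{t1}}

Fix $m$ with $K$ defects. The configurations \eqref{rep} with $\max|w_i|<1$ form an open set, so we may start from a typical one. By Lemma \ref{l1} and Observation \ref{o1}, it suffices to show that $\delta\max|w_i|\le\frac25$ at all times. While this bound holds, Lemma \ref{l1} applies and each $w_i$ changes by at most $5$ per step. We argue by induction over blocks of $T$ steps, writing $w=w(0)$ for the value at the start of a block.

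\medskip
\emph{The case $L<144$.}
Take $T$ from Lemma \ref{l2}. In this case $C$ denotes constants depending on $N$, and $\|\cdot\|$ is the Euclidean norm. Let $\Delta_i$ be the sum over the block of $-\sum_{j\sim i}\sgn(w_i(t)-w_j(t))-\sigma_i(t)$. Then $\sum\Delta_i=0$. Number the sites so that $w_1\le\dots\le w_N$. Summation by parts gives
\[
\sum_iw_i\Delta_i=-\sum_{u=1}^{N-1}(w_{u+1}-w_u)\sum_{i\le u}\Delta_i.
\]
If $w_{u+1}-w_u>10T$, Lemma \ref{l2} applies to $U=\{1,\dots,u\}$ and gives $\sum_{i\le u}\Delta_i\ge1$. The remaining terms are bounded. As $\sum w_i=0$, we have $w_N-w_1\ge\|w\|/\sqrt N$. Consequently
\[
\|w(T)\|^2\le\|w\|^2-2\|w\|/\sqrt N+C(1+\delta\|w\|^2),
\]
where we may take $C\ge1$.

Put $\rho=(C+5T)\sqrt N$ and suppose $\delta\rho^2\le1$. If $C\sqrt N\le\|w\|\le\rho$, then $\|w(T)\|\le\|w\|$. If $\|w\|<C\sqrt N$, then $\|w(T)\|\le\rho$ by the bound on single steps. Hence $\max|w_i|\le\rho+5T$ at all times, which is enough when $\delta$ is small. Only finitely many $N$ are involved, so one constant $c$ serves for all of them.

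\medskip
\emph{The case $L\ge144$.}
Take $T$ from Lemma \ref{l3}. Now $C$ denotes absolute constants. We use the hyperbolic cosine potential familiar from load balancing (see e.g.\ \cite{PTW}):
\[
Z=\sum_i\cosh\lambda w_i,\qquad \lambda=\gamma/T^2,
\]
where $\gamma$ is a small absolute constant. Initially $Z\le2N$. Suppose that this holds at the start of a block, and that $\delta W\le\frac25$, where
\[
W=\lambda^{-1}\log(4N)+5T.
\]
Then $\max|w_i(t)|\le W$ throughout the block. With $h_i=\sinh\lambda w_i$, Taylor's formula gives
\[
Z(T)\le Z+\lambda\sum_ih_i\big(w_i(T)-w_i\big)+C\lambda^2T^2Z.
\]

Insert \eqref{w} into the sum on the right. The terms $\delta w_i(t)$ contribute at most $\delta TWZ$. An edge $ij$ at time $t$ contributes $-(h_i-h_j)\sgn(w_i(t)-w_j(t))$. This equals $-|h_i-h_j|$ unless $|w_i-w_j|\le10T$, in which case $|h_i-h_j|\le C\lambda T\cosh\lambda w_i$. Therefore
\[
Z(T)\le Z+\lambda(C\gamma+\delta TW)Z-\lambda S,\qquad
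S=\sum_{t<T}\Big(\sum_{\text{edges }ij\text{ at time }t}|h_i-h_j|+\sum_i\sigma_i(t)h_i\Big).
\]
Integrating Lemma \ref{l3} over the level sets $U=\{i:h_i>z\}$, $z\in\mathbb R$, we get
\[
S\ge\tfrac18\sum_i|h_i-\bar h|,
\]
where $\bar h=\sinh\lambda\bar w$ and $\bar w$ is a median of the $w_i$.

Say $\bar w\ge0$; the other case is symmetric. Since $\sum w_i=0$, the $n$ smallest $w_i$ have mean at most $-\bar w$. Jensen's inequality gives $\sum_i\max\{-h_i,0\}\ge n\bar h$, and hence $\sum|h_i-\bar h|\ge n\bar h$. It follows that
\[
Z-N\le\sum|h_i|\le3\sum|h_i-\bar h|\le24S.
\]

Fix $\gamma$ with $C\gamma\le\frac1{96}$. Then $TW=O(L^4)$, so for small $c$ the hypothesis of the theorem implies $\delta TW\le\frac1{96}$. In particular $\delta W\le\frac25$, and
\[
Z(T)\le\Big(1-\frac\lambda{48}\Big)Z+\frac{\lambda N}{24}\le2N.
\]
This completes the induction.\qed

\section{Three and five sites}\label{s4}

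Let $N=2n+1$ and $a=1+\delta$, and label the sites $0,\dots,N-1$. Consider configurations that are almost evenly spaced, except that site $0$ is moved back by half a spacing:
\begin{equation}\label{odd}
N(x_j-x_0)=s_j+\tfrac12+y_j,\qquad y_j=\delta u_j/2,\quad |y_j|<\tfrac14\qquad(j\ne0),
\end{equation}
where the $s_j$ run through $\Z_N\setminus\{0\}$. Put $\chi_j=1$ if $s_j=n$ and $u_j>0$, and $\chi_j=0$ otherwise. Let $\chi=\sum\chi_j\in\{0,1\}$ and $\bar y=\frac1N(\sum_{j\neq0}y_j-\frac12)$.

The only almost antipodal pair consists of site $0$ and the site with $s_j=n$. Hence
\[
\sum_kg(x_k-x_j)=\bar y-y_j+\chi_j\quad(j\ne0),\qquad \sum_kg(x_k-x_0)=\bar y+\tfrac12-\chi.
\]
As long as the $y_j$ remain small, $F$ therefore preserves the form \eqref{odd}, with
\begin{equation}\label{oddmap}
s_j'=2s_j+\chi+\chi_j,\qquad u_j'=au_j+1-2\chi-2\chi_j.
\end{equation}
We write $v_s$ for the value $u_j$ of the site with $s_j=s$.

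\subsection{\boldmath$N=5$}

\begin{proof}[Proof of Theorem \ref{t2}(A).]
Here $1<a\le1.01$, and \eqref{oddmap} reads
\[
v'=\begin{cases}a(v_3,v_1,v_4,v_2)+(1,1,1,1)&\text{if }v_2<0,\\ a(v_2,v_3,v_1,v_4)-(3,1,1,1)&\text{if }v_2>0.\end{cases}
\]
Consider the six inequalities
\[
v_1\le4.2,\quad v_2\le5.3,\quad v_3\le3.1,\quad v_4\le1,\quad v_1+\tfrac{v_2}{10}\le4,\quad v_3+\tfrac{v_1}{10}\le2.8.
\]
If they hold and $v_2<0$, the new left hand sides are at most $4.14$, $5.25$, $2.01$, $1$, $3.93$, $2.43$. If they hold and $v_2>0$, then $v_1\le4$, and the new left hand sides are at most $2.36$, $2.14$, $3.04$, $0.01$, $2.58$, $2.74$. So the inequalities are preserved.

For a lower bound put $z_j=u_j-\frac15\sum_ku_k$, so that $z_j'=az_j+\frac15-2\chi_j$. If $\chi_j=1$, then $u_j>0$ and $\sum u_k<15$ give $z_j>-3$. Hence the inequalities $z_j\ge-5$ are preserved as well. They imply $u_j=z_j+\sum_kz_k\ge-25$.

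Thus an open set of initial conditions keeps the form \eqref{odd} forever, with $-0.125\le y_j\le0.03$. In such a configuration, site $0$ is the end of the strictly shortest arc between neighbouring sites and the beginning of the strictly longest one. The five choices of the special site and the two orientations give ten disjoint closed sets. By Observation \ref{o1}, each supports an ergodic acim.
\end{proof}

\subsection{\boldmath$N=3$}

\begin{proof}[Proof of Theorem \ref{t2}(B).]
With $(\alpha,\beta)=(v_1,v_2)$, the map \eqref{oddmap} becomes
\[
H(\alpha,\beta)=\begin{cases}(a\beta+1,\ a\alpha+1)&\text{if }\alpha<0\quad(\text{branch }-),\\ (a\alpha-3,\ a\beta-1)&\text{if }\alpha>0\quad(\text{branch }+).\end{cases}
\]
Branch $-$ exchanges $s_1$ and $s_2$, while branch $+$ does not. We show that an open set of orbits follows a closed loop, along which the number of exchanges is even.

We need three itineraries, written here for $\delta=0$:
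\begin{align*}
\text{I}:\ &(\alpha,\beta)\xrightarrow{+}(\alpha-3,\beta-1)\xrightarrow{-}(\beta,\alpha-2)\xrightarrow{-}(\alpha-1,\beta+1)\\
&\qquad\xrightarrow{-}(\beta+2,\alpha)\xrightarrow{+}(\beta-1,\alpha-1)\xrightarrow{-}(\alpha,\beta),\\
\text{II}:\ &(\alpha,\beta)\xrightarrow{+}(\alpha-3,\beta-1)\xrightarrow{-}(\beta,\alpha-2)\xrightarrow{+}(\beta-3,\alpha-3)\\
&\qquad\xrightarrow{-}(\alpha-2,\beta-2)\xrightarrow{-}(\beta-1,\alpha-1)\xrightarrow{-}(\alpha,\beta),\\
\text{III}:\ &(\alpha,\beta)\xrightarrow{-}(\beta+1,\alpha+1)\xrightarrow{+}(\beta-2,\alpha)\xrightarrow{-}(\alpha+1,\beta-1).
\end{align*}
For $\delta>0$, each entry is corrected by $\delta$ times the sum of the earlier entries containing the same variable, plus $O(\delta^2)$. Consequently, the points following I form a rectangle
\[
R=(0,\alpha_+)\times(\beta_-,\beta_+),\qquad \alpha_+=1+2\delta+O(\delta^2),\quad\beta_-=-2+O(\delta),\quad\beta_+=O(\delta).
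\]
Up to $O(\delta^2)$, itinerary I displaces a point by $\delta(6\alpha-7,6\beta+1)$, and II displaces it by $\delta(6\alpha-11,6\beta-7)$. On $R$, the map $H^6$ is a homothety with ratio $a^6$ and center $(\frac76,-\frac16)+O(\delta)$. Its orbits move along rays from this center, in steps of order $\delta$, until they leave $R$. For small $\delta$, the exits behave as follows.

\emph{Left side.} Let $\alpha<0$, $\alpha=O(\delta)$ and $-0.5\le\beta\le0.95$. Then III applies. The new first coordinate is $1+\alpha+\delta+O(\delta^2)<\alpha_+$. So the orbit re-enters $R$ at $(1,\beta-1)+O(\delta)$, after two exchanges.

\emph{Bottom side.} Let $\beta<\beta_-$, $\beta=-2+O(\delta)$ and $0.5\le\alpha\le0.94$. The first four steps of I lead to $(0,\alpha)+O(\delta)$ with a negative first coordinate, and the previous case applies. The orbit re-enters $R$ at $(1,\alpha-1)+O(\delta)$, after five exchanges.

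\emph{Top side.} Let $0<\alpha<0.9$ and $|\beta-\beta_+|\le8\delta$. If $\beta<\beta_+$, then I applies and raises $\beta$ by $\delta+O(\delta^2)$. If $\beta>\beta_+$, then II applies and lowers $\beta$ by $7\delta+O(\delta^2)$. So the bound $|\beta-\beta_+|\le8\delta$ persists. Meanwhile $\alpha$ decreases each time by an amount between $\delta$ and $12\delta$, until it becomes negative.

In the last case the orbit then leaves through the left side, and re-enters $R$ within distance $C_0\delta$ of $(1,-1)$. Here $C_0$ is an absolute constant, independent of the earlier history.

Start at a typical point with $(\alpha,\beta)\in R$ within distance $C_0\delta$ of $(1,-1)$. Up to errors $O(\delta)$, the orbit runs along
\begin{gather*}
(1,-1)\to(\tfrac45,-2)\ \Rightarrow\ (1,-\tfrac15)\to(0,-\tfrac25)\ \Rightarrow\ (1,-\tfrac75)\to(\tfrac{34}{37},-2)\\
\Rightarrow\ (1,-\tfrac3{37})\to(\tfrac{16}{19},0)\to(0,0)\ \Rightarrow\ (1,-1).
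\end{gather*}
Single arrows denote motion along a ray or along the top side, and double arrows denote re-entries. After $O(1/\delta)$ steps the orbit is again in $R$ within $C_0\delta$ of $(1,-1)$, so the loop repeats forever. Itineraries I and II contain four exchanges each, and the re-entries contain $5+2+5+2$. Hence the first segment is always traversed with the initial values of $(s_1,s_2)$.

Let $V$ be a small closed disc centered at the midpoint of the first segment, and let $V'\supset V$ be a slightly larger open disc. We choose them independently of $\delta$, with the closure of $V'$ inside $(0,1)\times(-2,0)$ and disjoint from the other segments. This is possible because the four rays are distinct. At $\delta=0$, every intermediate point of the itineraries used above has first coordinate $\le0$ or second coordinate $\ge0$. So for small $\delta$ the orbit visits $V'$ only along the first segment, and it visits $V$ with positive lower frequency.

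Let $\mathcal V\subset\mathcal V'\subset\T^3$ be the sets of configurations \eqref{odd} with the initial values of $(s_1,s_2)$ and with $(\alpha,\beta)$ in $V$ and $V'$, respectively. The first is closed and the second is open. The three arcs of a configuration on our orbit are close to $\frac12,\frac13,\frac16$, in this order. They determine the special site, the orientation and $(s_1,s_2)$. Thus the orbit never enters $\pi\mathcal V'$ for any of the eleven nontrivial symmetries $\pi$. Its acim $\mu$ satisfies $\mu(\mathcal V)>0$ and $\mu(\pi\mathcal V)=0$. No nontrivial symmetry fixes $\mu$, and so its twelve images are distinct.
\end{proof}

\section{Concluding remarks}\label{s5}

The parity of $N$ matters in our arguments, as it does in the simulations of \cite{F20}. For even $N$, evenly spaced sites come in antipodal pairs, and the discontinuity of $g$ acts on each pair as a restoring force. In the configurations \eqref{odd} there is only one almost antipodal pair at a time. One has to show that every site takes part in it often enough, and we can do this only for $N\le5$. \emph{Conjecture 3 of \cite{SB} remains open for odd $N\ge7$.}

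We do not claim that the exponent $4$ in Theorem \ref{t1} is optimal. The simulations of \cite{F20} suggest a threshold that stays away from $\frac12$ as $N$ grows, and we do not know whether they show invariant or only very long-lived states. All our counts of ergodic components are lower bounds.

Finally, Conjecture 1 of \cite{SB} has a short proof. It states that, also in the contracting regime, the time averages of $\frac1N\sum\delta_{x_i}$ converge to Lebesgue measure for almost every initial state. For every $\eps$ we have $F^t(x+\theta\one)=F^t(x)+2^t\theta\one$, where $\one=(1,\dots,1)$. For fixed $x$, $j$ and integer $k\ne0$, the functions $\theta\mapsto\exp(2\pi\mathrm ikF^t(x+\theta\one)_j)$, $t\ge0$, are therefore bounded and orthonormal. By the strong law of large numbers for uncorrelated variables, their averages tend to zero for almost every $\theta$. Fubini's theorem and Weyl's criterion give the claim.

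\end{document}
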